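\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dlog}{\operatorname{dlog}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{$K_2$ of group rings of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
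\subjclass{19C99, 19D55, 19B28}
\keywords{Group ring, integral logarithm, second Whitehead group, cyclic homology, free loop space}

\begin{document}
\maketitle

\section*{introduction}

We start from a theorem of Oliver and Taylor. Let $p$ be a prime, $R$ the ring of integers in a finite unramified extension of $\Q_p$, and $G$ a finite $p$-group. Write $\cO(G)$ for the set of conjugacy classes of $G$, and $\Phi$ for the Frobenius semilinear endomorphism $[g] \mapsto [g^p]$ of the free module $R[\cO(G)]$. The logarithm $\Gamma := (1 - \frac{1}{p}\Phi) \circ \log$ takes integral values, and for odd $p$ it is part of an exact sequence
\begin{equation*}
 0 \longrightarrow \mu(R) \times G^{\ab} \times SK_1(R[G]) \longrightarrow K_1(R[G]) \xrightarrow{\;\Gamma\;} R[\cO(G)] \longrightarrow G^{\ab} \longrightarrow 0
\end{equation*}
(\cite{Ol2} Thm.\ 6.6 and Thm.\ 7.3). The computation of the Whitehead groups of finite groups rests on this result.

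One degree higher much less is known. The group $K_2(\Z[G])$ is finite, and its quotient $Wh_2(G)$ carries the first obstruction in the pseudo-isotopy theorem of Hatcher and Wagoner (\cite{HW}). Away from $p$, excision allows a comparison with a maximal order, so the difficulty lies in the $p$-primary part. As far as we know, its order has been found only for a few very small groups, beginning with \cite{Dun}. For the others there are lower bounds (\cite{DKS}, \cite{ADOS}, \cite{Ol1}). The local part of the problem concerns $K_2^c(R[G]) := \varprojlim K_2(R/p^j[G])$. For abelian $G$, Oliver (\cite{Ol1}) computed this group by means of a logarithm with values in the cyclic homology group
\begin{equation*}
 HC_1(R[G]) = H_1(G;R[G])/\langle g \otimes \lambda g \rangle \ .
\end{equation*}
He conjectured that a description of this kind holds for nonabelian $p$-groups as well (see \cite{Ol1} and \cite{Ol2} Chap.\ 9). We take his problem in the following form: construct such a logarithm for every $G$, and determine its kernel and cokernel.

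Our method has a parallel in the work of Schneider and Venjakob (\cite{SV}). They use $\Gamma$ to turn a question about $K_1$ of an Iwasawa algebra into an additive one. They then cut the space of conjugacy classes into the layers defined by the $p$-th power map, which makes the relevant operators triangular. We apply a similar device to the free loop space of $BG$, whose set of components is $\cO(G)$.

Let $Wh_2(R[G])$ be the quotient of $K_2^c(R[G])$ by $K_2^c(R)$ and by the image of the stable homotopy group $\pi_2^s(BG)$. For odd $p$ these two groups are $0$ and $H_2(G)$, respectively. We write $C(g)$ for the centralizer of $g$.

\begin{thmA}
We have $K_2^c(R[G]) \cong K_2^c(R) \oplus \pi_2^s(BG) \oplus Wh_2(R[G])$. For odd $p$ there is a natural exact sequence
\begin{multline*}
 HC_2(R[G]) \xrightarrow{\;\omega_3\;} H_3(G) \longrightarrow Wh_2(R[G]) \xrightarrow{\;\Gamma_2\;} HC_1(R[G]) \\
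 \xrightarrow{\;\omega_2\;} H_2(G) \longrightarrow SK_1(R[G]) \longrightarrow 0
\end{multline*}
in which $\Gamma_2(\{g,u\}) = g \otimes \Gamma(u)$ for $g \in G$ and $u \in R[C(g)]^\times$. For $p = 2$ the same holds with $H_n(G)$ replaced by $\pi_n^s(BG)$, and $HC_2(R[G])$ replaced by its stable homotopy analogue $A_2(G)$ from section 1.
\end{thmA}

It follows that the isomorphism $K_2^c(R[G]) \cong HC_1(R[G])$, which Oliver found for abelian $G$ and odd $p$, fails as soon as $SK_1(R[G]) \neq 0$.

For the global result let $p$ be odd. By \cite{Roq} we have
\begin{equation}\label{f:wedderburn}
 \Q[G] \cong \Q \times \prod_{i=1}^s M_{n_i}\big(\Q(\mu_{p^{m_i}})\big) \qquad\text{with $m_i \geq 1$.}
\end{equation}
Let $o(g)$ be the order of the image of $g$ in $C(g)^{\ab}$. Let $H_3^{\dec}(G) \subseteq H_3(G)$ be generated by the Pontryagin products of the elements $g \in G$ with the classes in $H_2(C(g))$. We put $b(m) := \frac34 p^{m-1}(mp-m-1) + 2m + \frac54$ and
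\begin{equation*}
 \nu(G) := [H_3(G) : H_3^{\dec}(G)] \cdot |G|^{1/4} \cdot \prod_{[g] \in \cO(G)} \frac{|C(g)|^{1/4}\, |C(g)^{\ab}|}{o(g)^{1/2}} \cdot \prod_{i=1}^s p^{-b(m_i)} \ .
\end{equation*}

\begin{thmB}
If $p$ is an odd regular prime then every finite $p$-group $G$ satisfies
\begin{equation*}
 |K_2(\Z[G])_{(p)}| = |H_2(G)| \cdot |Wh_2(G)_{(p)}| = \nu(G) \cdot |SK_1(\Z[G])| \ .
\end{equation*}
If $p$ is irregular then the first equality still holds, and the last term divides the other two.
\end{thmB}

The group $SK_1(\Z[G])$ is described in terms of $G$ in \cite{Ol2} Chap.\ 8 and 9, so the right hand side is purely group theoretic. For $G = \Z/p \times \Z/p$, for instance, it equals $p^{(5p^2-10p+9)/4}$. For irregular $p$ we identify the missing factor in \eqref{f:general}, but we do not evaluate it. We also leave open the group structure of $K_2(\Z[G])$, and its order for $2$-groups.

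Our main tool is topological cyclic homology, in particular the cartesian square of B\"okstedt, Hsiang, and Madsen (\cite{BHM}). The idea of using it for $p$-adic group rings goes back to \cite{HM1} and \cite{Mad}. The assembly map in this theory is studied in \cite{LRRV}. Its cofibre for the group of order $p$ is determined in \cite{HN}, by an argument which is the one layer case of our Lemma \ref{two}. Recent related work treats coefficients of characteristic $p$ (\cite{Mos}) and Nil groups (\cite{CMPT}).

Section 1 derives a logarithm in every degree from the square. Theorem A is proved in section 2; for odd $p$ the deduction is short. Section 3 contains the main step towards Theorem B, an index formula for $K_3$ of $\Z_p[G]$. In section 4 we pass to $\Z[G]$ and work out examples.

\section{The free loop space}

All spectra are tacitly $p$-completed, and $\K_n(A)$ denotes the $n$-th homotopy group of the completed $K$-theory spectrum of a ring $A$. We write $\pi_n^s$ for reduced stable homotopy tensored with $\Z_p$, and $\T$ for the circle group. A spectrum is called $j$-connective if its homotopy vanishes in degrees $< j$. Let $k$ be the residue field of $R$, $\sigma$ its Frobenius automorphism, and $\Tr : R \to \Z_p$ the trace. For a functor $F$ from finite $p$-groups to abelian groups we put $\widetilde F(G) := \ker(F(G) \to F(1))$. Since $F(G) = F(1) \oplus \widetilde F(G)$, passing to these reduced parts is exact.

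We will use the following three results.
\begin{itemize}
\item[(a)] If an $R$-algebra $A$ is finitely generated as a module then, for $n \geq 0$, the cyclotomic trace $\K_n(A) \to TC_n(A)$ is bijective and $\K_n(A) = \varprojlim \K_n(A/p^jA)$ (\cite{HM1} Thm.\ C). In particular, $\K_2(A) = K_2^c(A)$.
\item[(b)] If a map of connective ring spectra has a $j$-connective fibre with $j \geq 1$, then the induced maps on $K$ and on $TC$ have the same fibre, and it is $(j+1)$-connective (\cite{DGM}).
\item[(c)] For a connective cyclotomic spectrum $X$ with Frobenius $\varphi$, the spectrum $TC(X)$ is the fibre of $can - \varphi : X^{h\T} \to X^{t\T}$, and the fibre of $can$ is $\Sigma X_{h\T}$ (\cite{NS}). The functor $TC$ is exact and lowers connectivity by at most one (\cite{CMM} \S2). Suppose that $\varphi$ is lifted to an equivariant map $X \to X^{hC_p}$, with underlying endomorphism $\Phi$ of $X$. Then $can - \varphi = can \circ (1-\Phi)$, so that $1 - \Phi$ induces a map $\Gamma : TC(X) \to \Sigma X_{h\T}$. The square
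\begin{equation}\label{d:square}
\begin{CD}
 TC(X) @>{\Gamma}>> \Sigma X_{h\T} \\
 @V{D}VV @VV{\trf}V \\
 X @>{1-\Phi}>> X
\end{CD}
\end{equation}
is cartesian and natural (\cite{BHM}, \cite{NS} Prop.\ IV.3.4). Here $D$ is the canonical map and $\trf$ is the circle transfer.
\end{itemize}

Let $\Sp_R$ be the ring of spherical Witt vectors of $k$ (\cite{Lur} Ex.\ 5.2.7). It is a finite sum of spheres with $\pi_0 = R$; for $R = \Z_p$ it is the sphere spectrum. As $k$ is \'etale over $\F_p$ we have $THH(\Sp_R) = \Sp_R$ with the trivial $\T$-action. By the Segal conjecture for $C_p$ the composite $\Sp_R \to \Sp_R^{hC_p} \to \Sp_R^{tC_p}$ is an equivalence. Hence the Frobenius has a lift, and this lift induces $\sigma$ on $\pi_0$. By \cite{NS} Lemma IV.3.1 the square \eqref{d:square} therefore exists for $X = THH(\Sp_R[M]) = \Sp_R \otimes B^{cy}M_+$, naturally in the monoid $M$.

For $M = G$ the cyclic bar construction is the free loop space $L$ of $BG$. Its components $L_g \simeq BC(g)$ are indexed by $\cO(G)$. We have $\Phi = \sigma \otimes \phi$, where $\phi : L \to L$ runs through a loop $p$ times. The map $\phi$ sends $L_g$ to $L_{g^p}$ and fixes the constant loops $L_1 \simeq BG$. Moreover $\ev \circ \phi = \ev$ for the evaluation $\ev : L \to BG$ at the base point of $\T$. We put
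\begin{equation*}
 Y := L_{h\T} \ , \qquad A_n(G) := R \otimes_{\Z_p} \pi_n^s(Y_+) \ , \qquad P_n(G) := \pi_n^s(BG_+) \ .
\end{equation*}

\begin{lemma}\label{layers}
The kernel of $1 - \Phi$ on $\pi_n X = R \otimes_{\Z_p} \pi_n^s(L_+)$ is $P_n(G)$, embedded by the constant loops. The map $\Tr \otimes \ev$ identifies the cokernel with $P_n(G)$.
\end{lemma}
\begin{proof}
The summand $R \otimes P_n(G)$ belonging to $L_1$ is stable under $\Phi$, which acts on it as $\sigma \otimes 1$. On the quotient $\Phi$ is nilpotent, because $G$ is a $p$-group, so that $1-\Phi$ is bijective there. Hence kernel and cokernel may be computed on $R \otimes P_n(G)$. The sequence of free $\Z_p$-modules
\begin{equation*}
 0 \longrightarrow \Z_p \longrightarrow R \xrightarrow{\;1-\sigma\;} R \xrightarrow{\;\Tr\;} \Z_p \longrightarrow 0
\end{equation*}
is exact and stays so after tensoring with $P_n(G)$. Finally, $\Tr \otimes \ev$ vanishes on the whole image of $1-\Phi$.
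\end{proof}

We define
\begin{equation*}
 \omega_n := (\Tr \otimes \ev) \circ \trf : A_{n-1}(G) \longrightarrow P_n(G) \ ,
\end{equation*}
and we write $\Gamma_n$ for the map which $\Gamma$ induces on $\pi_n$. The constant loops and the unit $\Sp \to TC(\Sp_R)$ give the assembly map $\alpha : P_n(G) \to TC_n(\Sp_R[G])$. It is the usual assembly map to $K$-theory followed by the trace. The composite $D \circ \alpha$ is the embedding in Lemma \ref{layers}. We have $\Gamma_n \circ \alpha = 0$, because already the map $\Sp \to TC(\Sp_R) \to \Sigma (\Sp_R)_{h\T}$ is null, its target being $1$-connective.

\begin{proposition}\label{les}
The map $\alpha$ is split injective, and there is a natural long exact sequence
\begin{equation*}
 \cdots \to A_n(G) \xrightarrow{\omega_{n+1}} P_{n+1}(G) \to TC_n(\Sp_R[G])/P_n(G) \xrightarrow{\Gamma_n} A_{n-1}(G) \xrightarrow{\omega_n} P_n(G) \to \cdots
\end{equation*}
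In particular, $\Gamma_n$ has finite kernel and cokernel for $n \geq 1$.
\end{proposition}
\begin{proof}
If $r : R \to \Z_p$ is linear with $r(1) = 1$ then $(r \otimes \ev) \circ D$ is a left inverse of $\alpha$. Consider the Mayer--Vietoris sequence of \eqref{d:square}. Together with Lemma \ref{layers} it shows that $\im \Gamma_n = \ker \omega_n$ and that $\ker \Gamma_n \cap \ker D \cong \coker \omega_{n+1}$. If $\Gamma_n(x) = 0$ then $D(x)$ lies in $\ker(1-\Phi) = P_n(G)$. Hence $\ker \Gamma_n = \im \alpha \oplus (\ker \Gamma_n \cap \ker D)$.
\end{proof}

Let $J(G)$ denote the fibre of $TC(\Sp_R[G]) \to TC(R[G])$. The first $p$-torsion in the stable stems occurs in degree $2p-3$. So $J(G)$ is $(2p-2)$-connective by (b), and (a) gives
\begin{equation}\label{f:range}
 TC_n(\Sp_R[G]) = \K_n(R[G]) \qquad\text{for $0 \leq n \leq 2p-3$.}
\end{equation}

Hochschild and cyclic homology will always be taken over $R$. Then $HH_n(R[G]) = H_n(L;R)$ and $HC_n(R[G]) = H_n(Y;R)$, and Connes' sequence
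\begin{equation}\label{f:connes}
 \cdots \longrightarrow HH_n \longrightarrow HC_n \xrightarrow{\;S\;} HC_{n-2} \xrightarrow{\;B\;} HH_{n-1} \longrightarrow \cdots
\end{equation}
is the Gysin sequence of the circle bundle $L \to Y$ (cf.\ \cite{Lo2} Chap.\ 7). The Hurewicz map turns $\trf$ into $B$. The action $\T \times L_g \to L_g$ is induced by the homomorphism $\Z \times C(g) \to C(g)$, $(j,x) \mapsto g^jx$. Hence $B[g]$ is the class of $g$ in $R \otimes C(g)^{\ab}$, and
\begin{equation}\label{f:HC1}
 HC_1(R[G]) = \bigoplus_{[g]} R \otimes \big(C(g)^{\ab}/\langle g \rangle\big) \ , \qquad S(HC_2(R[G])) = \bigoplus_{[g]} o(g) R\,[g] \ .
\end{equation}
For odd $p$ the Hurewicz map gives $A_n(G) = HC_n(R[G])$ for $n \leq 2$ and $\pi_n^s(BG) = H_n(G)$ for $1 \leq n \leq 3$. From now on we compose $\omega_n$ with the projection $P_n(G) \to \pi_n^s(BG)$. It then vanishes on $A_{n-1}(1)$, and for odd $p$ and $n \leq 3$ it is the map $(\Tr \otimes \ev) \circ B$.

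\section{The integral logarithm on $K_2$}

By \eqref{f:range} the map $\Gamma_1$ is defined on $\K_1(R[G])$, the pro-$p$ part of $K_1(R[G])$. We first justify its name.

\begin{lemma}\label{degree-one}
For a suitable orientation of $\T$ the map $\Gamma_1$ is the logarithm of Oliver and Taylor.
\end{lemma}
\begin{proof}
We apply \eqref{d:square} to the free monoid on one generator $t$. Any $u \in 1 + ptR[t]$ is a unit in the $p$-adic completion $R\langle t \rangle$ of $R[t]$, and so we obtain $\Gamma_1(u) \in R\langle t\rangle$. In homology $D(u)$ becomes $\dlog u$ and $\trf$ becomes $d$, up to universal signs which we absorb into the orientation. The weight $j \geq 1$ component of the cyclic bar construction is the circle $\T/C_j$, and $\phi$ maps it by an equivalence to the weight $pj$ component. Thus $\Phi(at^j \dlog t) = \sigma(a)t^{pj}\dlog t$, and the square gives
\begin{equation*}
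 d\,\Gamma_1(u) = (1-\Phi)\dlog u = d\big((1 - \tfrac1p\Phi)\log u\big) \ .
\end{equation*}
The map $t \mapsto 0$ induces the projection to weight zero, which is compatible with the Frobenius lifts. It sends $u$ to $1$, so $\Gamma_1(u)$ has no constant term. Hence $\Gamma_1(u) = (1-\frac1p\Phi)\log u$.

By specializing $t$ to elements of $G$ we see that the two maps agree on $1 + pR[C]$ for every cyclic subgroup $C \subseteq G$. These groups generate a subgroup of finite index in $K_1(R[G])$, as one sees by applying $\log$, whose kernel is finite. Since $R[\cO(G)]$ is torsion free the two maps are equal.
\end{proof}

The kernel of $\Gamma_1$ on $\widetilde\K_1(R[G])/G^{\ab}$ is the torsion subgroup of this group, which is $SK_1(R[G])$ by \cite{Ol2} Thm.\ 7.3. The reduced part of Prop.\ \ref{les} therefore contains the exact sequence
\begin{multline}\label{f:sphere}
 \widetilde A_2(G) \xrightarrow{\;\omega_3\;} \pi_3^s(BG) \longrightarrow \widetilde{TC}_2(\Sp_R[G])/\pi_2^s(BG) \xrightarrow{\;\Gamma_2\;} \widetilde A_1(G) \\
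 \xrightarrow{\;\omega_2\;} \pi_2^s(BG) \longrightarrow SK_1(R[G]) \longrightarrow 0 \ .
\end{multline}
For odd $p$ this is the sequence in Theorem A, by \eqref{f:range}.

For $p = 2$ two of its terms are too large, because of the Hopf map $\eta$. The projection $Y \to \pi_0Y = \cO(G)$ induces a surjection $A_1(G) \to k[\cO(G)]\eta$. The Hurewicz map identifies its kernel with $HC_1(R[G])$. So we have the exact sequence
\begin{equation*}
 0 \longrightarrow HC_1(R[G]) \longrightarrow \widetilde A_1(G) \xrightarrow{\;\epsilon\;} \big(k[\cO(G)]/k[1]\big)\eta \longrightarrow 0 \ .
\end{equation*}
The next lemma says that the two excesses cancel.

\begin{lemma}\label{two}
For $p = 2$ the composite
\begin{equation*}
 \widetilde{\pi_2 J}(G) \longrightarrow \widetilde{TC}_2(\Sp_R[G]) \xrightarrow{\;\epsilon \circ \Gamma_2\;} \big(k[\cO(G)]/k[1]\big)\eta
\end{equation*}
is bijective.
\end{lemma}
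\begin{proof}
Let $N$ be the fibre of the map of cyclotomic spectra $\Sp_R \to THH(R)$, so that $J(G) = TC(N \otimes L_+)$. Since $THH_1(R) = THH_2(R) = 0$, the spectrum $N$ is $1$-connective with $\pi_1N = \pi_1\Sp_R = k\eta$. Let $L^i$ be the union of the $L_g$ with $g^{2^i} = 1$, and put $J^i := TC(N \otimes L^i/L^0)$.

The space $L^0 \simeq BG$ has finite skeleta and trivial cyclotomic structure. By (c) we therefore have $TC(N \otimes L^0_+) = J(1) \otimes BG_+$. The reduced part of this spectrum is $3$-connective, as $J(1)$ is $2$-connective. Hence $\widetilde{\pi_2J}(G) = \pi_2J^i$ for large $i$.

Now let $i \geq 1$ and $Q := L^i/L^{i-1}$. Since $\phi(L^i) \subseteq L^{i-1}$ the Frobenius lift on $Q$ is the constant map. Thus $TC(Z \otimes Q) = \Sigma(Z \otimes Q)_{h\T}$, naturally in the connective cyclotomic spectrum $Z$, and for $Z = \Sp_R$ this identification is $\Gamma$. Consequently $TC(N \otimes Q)$ is $2$-connective, and $\epsilon \circ \Gamma_2$ maps its $\pi_2$ isomorphically onto the $k$-span of the $[g]\eta$ with $g$ of order $2^i$. It follows that all $J^i$ are $2$-connective, and that the sequences
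\begin{equation*}
 \pi_2J^{i-1} \longrightarrow \pi_2J^i \longrightarrow \pi_2TC(N \otimes Q) \longrightarrow 0
\end{equation*}
are exact. By induction $\epsilon \circ \Gamma_2$ maps $\pi_2J^i$ isomorphically onto the span of the $[g]\eta$ with $g \neq 1$ and $g^{2^i} = 1$.
\end{proof}

We conclude that $\widetilde{TC}_2(\Sp_R[G]) = \widetilde{\pi_2J}(G) \oplus \ker(\epsilon \circ \Gamma_2)$. As $\pi_1J(G) = 0$, the second summand maps isomorphically onto $\widetilde\K_2(R[G])$. It contains $\ker \Gamma_2$, and $\Gamma_2$ maps it into $HC_1(R[G])$. The first summand is mapped isomorphically onto a complement of $HC_1(R[G])$ in $\widetilde A_1(G)$. By cancelling it from \eqref{f:sphere} we obtain the sequence in Theorem A for $p = 2$. For every $p$ the asserted direct sum decomposition comes from the left inverse of $\alpha$.

It remains to evaluate $\Gamma_2$ on a symbol $\{g,u\}$. By naturality we may assume that $g$ is central. The homomorphism $\Z \times G \to G$, $(j,x) \mapsto g^jx$, and the constant loops in $B\Z = S^1$ define a map $S^1_+ \otimes X \to X$ of spectra with Frobenius lift. Its restriction to the summand $\Sigma X$ induces the product with $g$ on $TC$. On $X_{h\T}$ it induces the map $\lambda[h] \mapsto g \otimes \lambda h$ from $A_0(G)$ to $HC_1(R[G]) \subseteq A_1(G)$. Since $\Gamma$ is a natural transformation of exact functors, Lemma \ref{degree-one} gives $\Gamma_2(\{g,u\}) = \pm\, g \otimes \Gamma(u)$ with a universal sign. We normalize $\Gamma_2$ so that the sign is $+$. This completes the proof of Theorem A.

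\begin{corollary}\label{order}
For odd $p$ we have
\begin{equation*}
 |K_2^c(R[G])| = |HC_1(R[G])| \cdot |SK_1(R[G])| \cdot |\coker \omega_3| \ .
\end{equation*}
If $G$ is cyclic then $\omega_3$ is surjective, and $\Gamma_2 : K_2^c(R[G]) \to HC_1(R[G])$ is bijective.
\end{corollary}
\begin{proof}
The formula follows by counting in Theorem A. If $g$ generates $G$ then the homotopy sequence of $BG \to (L_g)_{h\T} \to B\T$ shows that $(L_g)_{h\T}$ is a $K(\Z,2)$. Its third homology vanishes, so the image of $B$ contains $H_3(L_g;R)$ by \eqref{f:connes}. Hence $\omega_3$ is surjective. Moreover $H_2(G) = 0$.
\end{proof}

Groups with $SK_1(R[G]) \neq 0$ exist for every $p$ (\cite{Ol2} Chap.\ 8). For odd $p$ and such a group, $K_2^c(R[G])$ is strictly larger than $HC_1(R[G])$.

Although it is not needed below, we record what remains true beyond $p$-groups.

\begin{proposition}
Let $p$ be odd and $G$ be any finite group. With all homology groups being those of $R[G]$, there is an exact sequence
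\begin{equation*}
 HC_2 \oplus HH_3 \longrightarrow HH_3 \longrightarrow K_2^c(R[G]) \xrightarrow{\;(\Gamma_2,D)\;} HC_1 \oplus HH_2 \longrightarrow HH_2
\end{equation*}
whose outer maps are $(x,y) \mapsto Bx - (1-\Phi)y$.
\end{proposition}
\begin{proof}
Both \eqref{d:square} and \eqref{f:range} hold for any finite group. In the Mayer--Vietoris sequence all relevant Hurewicz maps are bijective, except for $\pi_3X \to HH_3$ when $p = 3$. This map is surjective with kernel $R[\cO(G)] \otimes \pi_3^s(S^0)$. We have to show that the kernel lies in $\im(\trf) + \im(1-\Phi)$. Modulo $\im(1-\Phi)$ only the classes $[g]$ with $g$ of order prime to $3$ need to be considered, and by naturality we may then assume that $G = \langle g \rangle$. In this case $R[G]$ is a product of unramified extensions of $\Z_3$. So $K_2^c(R[G]) = 0$, and hence $\pi_3X = \im(\trf) + \im(1-\Phi)$.
\end{proof}

\section{The group $\K_3(\Z_p[G])$}

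For the rest of the paper $p$ is odd, $R = \Z_p$, and $G$ is a finite $p$-group. We put $F_m := \Q(\mu_{p^m})$ and $\hat F_m := \Q_p(\mu_{p^m})$, with rings of integers $O_m$ and $\hat O_m$. The superscripts $\pm$ refer to the automorphism $c$ which inverts the roots of unity. We recall the following facts (cf.\ \cite{Wei} Chap.\ VI). For $n \geq 2$ one has $\K_n(\hat O_m) = \K_n(\hat F_m)$, and
\begin{equation*}
 \K_2(\hat F_m) = \mu_{p^m} \ , \quad \K_3(\hat F_m) = H^1(\hat F_m,\Z_p(2)) \ , \quad \K_3(O_m[\tfrac1p]) = H^1(O_m[\tfrac1p],\Z_p(2)) \ .
\end{equation*}
The last two groups have the same torsion subgroup $H^0(F_m,\Q_p/\Z_p(2))$, because $p$ is totally ramified in $\Q(\mu_{p^\infty})$. It is fixed by $c$, and for $m \geq 1$ it is cyclic of order $p^m$. The Bloch--Kato logarithm provides Galois equivariant isomorphisms
\begin{equation}\label{f:ell}
 \ell : \K_3(\hat F_m) \otimes \Q \xrightarrow{\;\cong\;} \hat F_m
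\end{equation}
which are compatible with increasing $m$. We will use nothing about $\ell$ except its existence.

By \eqref{f:wedderburn} and Morita invariance
\begin{equation*}
 \mathcal V(G) := \bigoplus_{i=1}^s \K_3(\hat F_{m_i})/\text{torsion}
\end{equation*}
is a lattice in $\widetilde\K_3(\Q_p[G]) \otimes \Q$, and $c$ acts on each of its summands. Let $\mathcal N(G) \subseteq \mathcal V(G)$ be the image of $\widetilde\K_3(\Z_p[G])$. Our goal is the index
\begin{equation*}
 e(G) := [\mathcal V(G)^+ : \mathcal N(G)^+] \ .
\end{equation*}
We begin on the additive side. Let $I(G) \subseteq \Z_p[\cO(G)]$ be the kernel of the augmentation, with $c$ acting by $[g] \mapsto [g^{-1}]$. Since $|G|$ is odd, $c$ fixes no class other than $[1]$. By \eqref{f:range} the map $\Gamma_3$ is defined on $\K_3(\Z_p[G])$.

\begin{lemma}\label{additive}
The map $S \circ \Gamma_3 : \K_3(\Z_p[G]) \to \Z_p[\cO(G)]$ has finite kernel and cokernel. The image $\mathcal L(G) \subseteq I(G)$ of $\widetilde\K_3(\Z_p[G])$ is stable under $c$, and
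\begin{equation*}
 [I(G)^+ : \mathcal L(G)^+] = [\im\omega_3 : H_3^{\dec}(G)] \cdot \prod_{[g] \neq [1]} o(g)^{1/2} \ .
\end{equation*}
\end{lemma}
\begin{proof}
The first assertion follows from Prop.\ \ref{les} and \eqref{f:connes}. Put $H := \widetilde{HC}_2(\Z_p[G])$. By Prop.\ \ref{les} we have $\mathcal L(G) = S(H \cap \ker\omega_3)$. The kernel of $S$ is the image of $HH_2 = \bigoplus_{[g]} H_2(C(g))$. On the summand belonging to $g$ the composite $HH_2 \to HC_2 \to HH_3$ is the action of the fundamental class of $\T$, that is, the Pontryagin product with $g$. Hence $\omega_3(\ker S) = H_3^{\dec}(G)$, and
\begin{equation}\label{f:quot}
 S(H)/\mathcal L(G) \cong \im\omega_3/H_3^{\dec}(G) \ .
\end{equation}
Reversing loops defines an involution $\rho$ of $L$ and of $Y$. It preserves $\ev$, induces $c$ on components, and reverses the orientation of the circle bundle $L \to Y$. So it changes the sign of both the Euler class and the Gysin map. On $H$ this means that $S \circ (-\rho) = c \circ S$ and $\omega_3 \circ (-\rho) = \omega_3$. Therefore $\mathcal L(G)$ is $c$-stable, and $c$ acts trivially on \eqref{f:quot}. Finally, $I(G)/S(H) = \bigoplus_{[g] \neq [1]} \Z/o(g)$ by \eqref{f:HC1}, and $c$ permutes these summands freely.
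\end{proof}

For cyclic groups the index can be found directly. Let $C$ be cyclic of order $p^m > 1$ with generator $t$, and let $\overline C$ be its quotient of order $n := p^{m-1}$. Here $c$ is induced by the automorphism $t \mapsto t^{-1}$, so it acts on all groups which occur below.

\begin{proposition}\label{cyclic}
The map $\K_3(\Z_p[C]) \to \K_3(\Q_p[C])$ has finite cokernel, and $e(C) = p^{n-m} e(\overline C)$.
\end{proposition}
\begin{proof}
We consider the map
\begin{equation*}
 f : \widetilde\K_3(\Z_p[C]) \longrightarrow \widetilde\K_3(\Z_p[\overline C]) \oplus \K_3(\hat O_m) \ .
\end{equation*}
Its cokernel does not change if the tildes are omitted.

\textit{Step 1:} We show that $\coker f$ is finite and that its plus part has order $p^{n-1}$. Put $z := t^n$. The ideals $\mathfrak a := (z-1)$ and $\mathfrak b := (1 + z + \ldots + z^{p-1})$ of $\Z_p[C]$ intersect trivially. The quotients by $\mathfrak a$, $\mathfrak b$, and $\mathfrak a + \mathfrak b$ are $\Z_p[\overline C]$, $\hat O_m$, and $\F_p[\overline C]$. Let $W$ be the homotopy pullback of the $K$-theory spectra of these three rings. By \cite{GL} and \cite{Keu} the fibre of $K(\Z_p[C]) \to W$ is $2$-connective, and its $\pi_2$ is naturally isomorphic to $\mathfrak a \otimes_{\Z_p[C]} \mathfrak b$. By \cite{HM2} the groups $\K_2$ and $\K_4$ of $\F_p[\overline C]$ vanish and $\K_3$ is finite. So we have exact sequences
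\begin{gather*}
 \K_3(\Z_p[C]) \to \pi_3W \to \mathfrak a \otimes \mathfrak b \to \K_2(\Z_p[C]) \to \pi_2W \to 0 \ , \\
 0 \to \pi_3W \to \K_3(\Z_p[\overline C] \times \hat O_m) \to \K_3(\F_p[\overline C]) \to \pi_2W \to \K_2(\Z_p[\overline C] \times \hat O_m) \to 0 \ .
\end{gather*}
They show that $\coker f$ is finite and that
\begin{equation}\label{f:count}
 |\coker f^+| = \frac{|\K_3(\F_p[\overline C])^+| \cdot |(\mathfrak a \otimes \mathfrak b)^+| \cdot |\K_2(\Z_p[\overline C])^+| \cdot |\K_2(\hat O_m)^+|}{|\K_2(\Z_p[C])^+|} \ .
\end{equation}

We have $\K_2(\hat O_m)^+ = 0$. The module $\mathfrak a \otimes \mathfrak b$ is free of rank one over $\F_p[\overline C]$, and $c$ changes the sign of its obvious generator. So its plus part has order $p^{(n-1)/2}$. By Cor.\ \ref{order} and \eqref{f:HC1} we have $\K_2(\Z_p[C]) = \bigoplus_g C/\langle g\rangle$, with $c$ acting as $-1$ on the summand for $g = 1$. The plus part therefore has order $\prod_{g \neq 1} [C:\langle g\rangle]^{1/2}$, which is $p^{(n-1)/2}$ times the corresponding number for $\overline C$. Thus \eqref{f:count} reduces to $|\K_3(\F_p[\overline C])^+|$.

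With $y := t - t^{-1}$ we have $\F_p[\overline C] = \F_p[y]/(y^n)$ and $c(y) = -y$. The grading by powers of $y$ decomposes $THH$ of this ring into weights, and $c$ acts on the homotopy in weight $w$ by $(-1)^w$. Accordingly $\K_3$ is a product over the positive integers $d$ prime to $p$, the factor for $d$ coming from the weights $dp^j$. By \cite{HM2} (see also \cite{Spe}) the length of this factor is the number of those $w = dp^j \leq 2n$ which are not divisible by $n$. The plus part is the product over the even $d$. As $n$ is odd, its length is $n-1$.

\textit{Step 2:} We determine $f$ on the torsion subgroups. Since $HH_2(\Z_p[C]) = 0$ the group $HC_2(\Z_p[C])$ is torsion free. The group $\pi_4^s(BC)$ vanishes for $p > 3$. For $p = 3$ it equals $\pi_3^s(S^0) \cdot \pi_1^s(BC)$, and so lies in the image of $\omega_4$, because $\omega_1$ is surjective and $\omega_*$ is linear over the stable stems. By Prop.\ \ref{les} the torsion subgroup of $\widetilde\K_3(\Z_p[C])$ therefore is $\pi_3^s(BC) = H_3(C)$. It has order $p^m$ and is fixed by $c$.

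This group injects into $\K_3(\hat O_m)$. Indeed, by \cite{Sus} the completion of $\Sigma^\infty B\mu_{p^\infty} \to K(\overline\Q)$ is the standard map $\Sigma^\infty\mathbb{CP}^\infty \to ku$, which is bijective on $\pi_4$ for odd $p$. Hence $\pi_3^s(B\mu_{p^\infty}) = H_3(\mu_{p^\infty})$ injects into $K_3(\overline\Q)$. So $H_3(C)$ injects into the torsion subgroup of $\K_3(O_m[\frac1p])$, which is also that of $\K_3(\hat O_m)$.

The torsion subgroup of the target of $f$ has order $p^{m-1} \cdot p^m$ and is fixed by $c$. On torsion subgroups $f^+$ thus has a cokernel of order $p^{m-1}$.

\textit{Step 3:} By Lemma \ref{additive} the source and the target of $f$ have the same rank. Hence $f^+$ is injective modulo torsion, with a cokernel of order $p^{n-1}/p^{m-1}$. Since $\Q_p[C] = \Q_p[\overline C] \times \hat F_m$, both assertions follow by induction on $m$.
\end{proof}

To reach arbitrary $G$ we have to compare $\Gamma_3$ with the Wedderburn decomposition. This would seem to require an explicit reciprocity law. But only a determinant is needed, and the layers of $\cO(G)$ suffice to control it.

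Put $\hat F_\infty := \bigcup_m \hat F_m$ and $U := \varinjlim \K_3(\hat F_m) \otimes \Q$. Let $R_G := K_0(\hat F_\infty[G])$ be the free abelian group on the irreducible characters of $G$, viewed as a covariant functor. Galois descent gives natural isomorphisms
\begin{equation*}
 \K_3(\Q_p[G]) \otimes \Q \cong (R_G \otimes U)^{\Z_p^\times} \qquad\text{and}\qquad \Q_p[\cO(G)] \cong (R_G \otimes \hat F_\infty)^{\Z_p^\times} \ ,
\end{equation*}
the second one being $[g] \mapsto \sum_\chi \chi \otimes \chi(g)$. Any equivariant isomorphism $\ell : U \to \hat F_\infty$, for example \eqref{f:ell}, therefore induces an isomorphism
\begin{equation*}
 \lambda : \K_3(\Q_p[G]) \otimes \Q \xrightarrow{\;\cong\;} \Q_p[\cO(G)]
\end{equation*}
which is natural for all homomorphisms of finite $p$-groups. If we identify $\Q_p[\cO(G)]$ with $\Q_p \oplus \bigoplus_i \hat F_{m_i}$ by choosing one character in each Galois orbit, then $\lambda$ is given by $\ell$ on each summand. The action of $a \in \Z_p^\times$ on $\hat F_\infty$ corresponds to $[g] \mapsto [g^a]$. In particular, $\lambda$ commutes with $c$.

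The existence of $\lambda$ shows that $\K_3(\Q_p[G]) \otimes \Q$ is spanned by the images from the cyclic subgroups. By Prop.\ \ref{cyclic} the map $\K_3(\Z_p[G]) \otimes \Q \to \K_3(\Q_p[G]) \otimes \Q$ is thus surjective, and by Lemma \ref{additive} both sides have the same dimension. We identify them and obtain the natural automorphism
\begin{equation*}
 \Theta := S \circ \Gamma_3 \circ \lambda^{-1}
\end{equation*}
of $\Q_p[\cO(G)]$. It carries $\lambda\mathcal N(G)$ onto $\mathcal L(G)$.

\begin{lemma}\label{unipotent}
$\Theta$ commutes with $c$. One can choose $\ell$, independently of $G$, so that $\Theta$ is unipotent on $I(G) \otimes \Q$.
\end{lemma}
\begin{proof}
For a generator $t$ of a cyclic group of order $p^m$ write $\Theta[t] = \sum_{a \in \Z/p^m} \theta_m(a)[t^a]$. By naturality
\begin{equation*}
 \Theta[g] = \sum_{a \in \Z/p^m} \theta_m(a)[g^a] \qquad\text{whenever $g^{p^m} = 1$,}
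\end{equation*}
and the $\theta_m$ are compatible under the projections $\Z/p^{m+1} \to \Z/p^m$. This proves the first assertion. It also shows that $\Theta$ preserves the filtration of $\Q_p[\cO(G)]$ by the order of the group elements.

For $m \geq 1$ let $\theta_m^\times \in \Q_p[(\Z/p^m)^\times]$ be the part of $\theta_m$ supported on the units. On the layer of the elements of order $p^m$ the map $\Theta$ acts through $\theta_m^\times$. For the cyclic group of order $p^m$ this layer is the regular representation of $(\Z/p^m)^\times$, so $\theta_m^\times$ is invertible. The $\theta_m^\times$ are again compatible, and hence define an equivariant automorphism $\theta^\times$ of the $\Q_p$-vector space $\hat F_\infty$. After replacing $\ell$ by $\theta^\times \circ \ell$ the map $\Theta$ is the identity on all layers with $m \geq 1$. It then is unipotent on $\Q_p[\cO(G)]/\Q_p[1] \cong I(G) \otimes \Q$.
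\end{proof}

\begin{proposition}\label{index}
The lattice $\mathcal N(G)$ is stable under $c$, and
\begin{equation*}
 e(G) = [\im\omega_3 : H_3^{\dec}(G)] \cdot |G|^{1/2} \cdot \prod_{[g] \neq [1]} |C(g)|^{1/4} o(g)^{1/2} \cdot \prod_{i=1}^s p^{m_i - b(m_i)} \ .
\end{equation*}
\end{proposition}
\begin{proof}
We choose $\ell$ as in Lemma \ref{unipotent}, and we extend the index notation multiplicatively to arbitrary pairs of lattices in a $\Q_p$-vector space. Lemmas \ref{additive} and \ref{unipotent} give the stability as well as
\begin{equation*}
 e(G) = [\lambda\mathcal V(G)^+ : \mathcal L(G)^+] = [\lambda\mathcal V(G)^+ : I(G)^+] \cdot [I(G)^+ : \mathcal L(G)^+] \ .
\end{equation*}
The second factor is known from Lemma \ref{additive}. The first one equals $[\Z_p \oplus \lambda\mathcal V(G)^+ : \Z_p[\cO(G)]^+]$, where the summand $\Z_p$ belongs to the trivial character.

We compute it with the symmetric form $\langle x,y\rangle := \sum_\chi \chi(x)\chi(cy)$ on $\Q_p[\cO(G)]$. By the orthogonality relations the elements $[1]$ and $[g] + [g^{-1}]$ form an orthogonal basis of $\Z_p[\cO(G)]^+$, with squares $|G|$ and $2|C(g)|$. Up to a unit this lattice thus has discriminant $|G|\prod_{[g] \neq [1]}|C(g)|^{1/2}$. The lattice $\Z_p \oplus \lambda\mathcal V(G)^+$ is the orthogonal sum of a unimodular lattice and of $s$ lattices, the $i$-th of which depends only on $m_i$. The square of the index is the ratio of the two discriminants, up to a unit. So the asserted formula holds with $\prod_i p^{-\beta(m_i)}$ as its last factor, for certain numbers $\beta(m)$ which do not depend on $G$.

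To find $\beta(m)$ we divide this formula for $C$ by the one for $\overline C$. For cyclic groups $H_3^{\dec}$ vanishes, and $\omega_3$ is surjective by Cor.\ \ref{order}. With $n = p^{m-1}$, Prop.\ \ref{cyclic} therefore gives
\begin{equation*}
 n - m = 1 + \frac12 + \frac{m(pn-1) - (m-1)(n-1)}{4} + \frac{m(pn-n)}{2} - \beta(m) \ .
\end{equation*}
Hence $\beta(m) = \frac34 n(mp-m-1) + m + \frac54 = b(m) - m$.
\end{proof}

\section{Integral group rings}

The groups $K_n(\Z[G])$ are finitely generated, and $K_2(\Z[G])$ is finite (cf.\ \cite{Kuk} Chap.\ 7). So $\K_2(\Z[G]) = K_2(\Z[G])_{(p)}$. The ring $\Z[\frac1p][G]$ is a maximal $\Z[\frac1p]$-order. With $m_0 := 0$ it is therefore Morita equivalent to $\prod_{i=0}^s O_{m_i}[\frac1p]$. Inverting $p$ in $\Z[G] \to \Z_p[G]$ leads to a Mayer--Vietoris sequence (cf.\ \cite{Wei} V.7), which after completion reads
\begin{multline}\label{f:MV}
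 \K_3(\Z_p[G]) \oplus \bigoplus_{i=0}^s \K_3(O_{m_i}[\tfrac1p]) \longrightarrow \bigoplus_{i=0}^s \K_3(\hat F_{m_i}) \longrightarrow K_2(\Z[G])_{(p)} \\
 \longrightarrow K_2^c(\Z_p[G]) \oplus \bigoplus_{i=1}^s K_2(O_{m_i})_{(p)} \longrightarrow \bigoplus_{i=1}^s \mu_{p^{m_i}} \ .
\end{multline}

We first look at the last map. It is given by the norm residue symbols at $p$. These vanish on $K_2(O_m)$ by the reciprocity law, since $F_m$ has only one prime above $p$. The cokernel thus is that of the restriction to $K_2^c(\Z_p[G])$. By \cite{Ol2} Chap.\ 3 and 9 this is the group $Cl_1(\Z[G])$, the kernel of the surjection $SK_1(\Z[G]) \to SK_1(\Z_p[G])$.

Next we look at the first map. Its image contains all torsion elements and projects onto the summand $\K_3(\Q_p)$. By Borel's theorem $\K_3(O_m[\frac1p])^+$ is finite. So the global groups map onto a subgroup $\mathcal U(G)$ of $\mathcal V(G)^-$, and the cokernel is
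\begin{equation*}
 \mathcal V(G)^+/\mathcal N(G)^+ \oplus E(G) \qquad\text{with}\qquad E(G) := \mathcal V(G)^-/(\mathcal N(G)^- + \mathcal U(G)) \ .
\end{equation*}
Counting in \eqref{f:MV} gives
\begin{equation*}
 |K_2(\Z[G])_{(p)}| = e(G) \cdot |E(G)| \cdot |K_2^c(\Z_p[G])| \cdot |Cl_1(\Z[G])| \cdot \prod_{i=1}^s p^{-m_i}|K_2(O_{m_i})_{(p)}| \ .
\end{equation*}
We insert Prop.\ \ref{index}, Cor.\ \ref{order}, and \eqref{f:HC1}. The result, valid for every odd $p$, is
\begin{equation}\label{f:general}
 |K_2(\Z[G])_{(p)}| = \nu(G) \cdot |SK_1(\Z[G])| \cdot |E(G)| \cdot \prod_{i=1}^s |K_2(O_{m_i})_{(p)}| \ .
\end{equation}
The last two factors are controlled by the following condition.\\

\noindent\textbf{Hypothesis (R):} $p$ does not divide the class number of $\Q(\mu_p)$.

\begin{lemma}\label{regular}
Assume (R) and let $m \geq 1$. Then $K_2(O_m)_{(p)} = 0$, and $\K_3(O_m[\frac1p])^- \to \K_3(\hat F_m)^-$ is bijective. In particular, $E(G) = 0$.
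\end{lemma}
\begin{proof}
By a theorem of Iwasawa the class number of $F_m$ is prime to $p$ as well. As there is a single prime above $p$, Tate's isomorphism gives
\begin{equation*}
 K_2(O_m)/p = H^2(O_m[\tfrac1p],\mu_p) \otimes \mu_p = \operatorname{Pic}(O_m[\tfrac1p]) \otimes \mu_p = 0 \ .
\end{equation*}
The two minus parts are free $\Z_p$-modules of rank $[F_m:\Q]/2$, by Borel's theorem and by \eqref{f:ell}. So it suffices to show that the map between them is injective modulo $p$. The group $H^1(-,\Z_p(2))/p$ embeds into $H^1(-,\Z/p(2))$, and $\Z/p(2) \cong \Z/p$ over $F_m$. A nonzero element in the kernel of $H^1(O_m[\frac1p],\Z/p) \to H^1(\hat F_m,\Z/p)$ would define an everywhere unramified cyclic extension of $F_m$ of degree $p$. There is no such extension.
\end{proof}

Finally, $Wh_2(G)_{(p)}$ is the cokernel of the assembly map $H_2(G) \to K_2(\Z[G])_{(p)}$ (\cite{Lo1}). This map is injective, since by Theorem A its composite with the map to $K_2^c(\Z_p[G])$ is. Together with \eqref{f:general} and Lemma \ref{regular} this proves Theorem B. In the following examples we assume (R).\\

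\textit{The example of a cyclic group}: Let $G$ be cyclic of order $p^m$. Then $SK_1(\Z[G])$, $H_2(G)$, and $H_3^{\dec}(G)$ vanish, and the $m_i$ are $1, \ldots, m$. Passing from $m-1$ to $m$ multiplies $\nu(G)$ by $p^{2(p^{m-1}-m)}$. Hence
\begin{equation*}
 \log_p|K_2(\Z[G])_{(p)}| = \log_p|Wh_2(G)_{(p)}| = 2\,\frac{p^m-1}{p-1} - m(m+1) \ .
\end{equation*}

\textit{The example of the group $G = (\Z/p)^r$}: Here $s = (p^r-1)/(p-1)$, all $m_i$ are $1$, and $b(1) = (3p+7)/4$. The subgroup $H_3^{\dec}(G) = \Lambda^3G$ has index $p^{r(r+1)/2}$ in $H_3(G)$. By \cite{ADOS} the group $SK_1(\Z[G])$ is elementary abelian of rank $s - \binom{p+r-1}{p}$. We obtain
\begin{equation*}
 \log_p|K_2(\Z[G])_{(p)}| = \binom{r+1}{2} - \binom{p+r-1}{p} + \frac{r(5p^r+1) - s(5p+1)}{4} \ .
\end{equation*}

\textit{A nonabelian example}: Let $G$ be the group of unipotent upper triangular matrices in $GL_3(\F_p)$. It has $p$ central classes, for which $o(g) = 1$. It has $p^2-1$ further classes, for which $C(g) \cong (\Z/p)^2$. We have $s = p+2$, and all $m_i$ are $1$. The group $H_3(G)$ has order $p^4$ (\cite{Lew}). The group $H_2(G)$ is generated by the images from the subgroups $(\Z/p)^2$, all of which contain the center. Since $\Lambda^3(\Z/p)^2 = 0$ it follows that $H_3^{\dec}(G) = 0$. This gives $\log_p\nu(G) = (5p^2-2p-3)/4$. As $SK_1(\Z[G])$ has order $p^{p-1}$ (\cite{Ol2} Chap.\ 9), we conclude that
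\begin{equation*}
 \log_p|K_2(\Z[G])_{(p)}| = \frac{(p-1)(5p+7)}{4} \ .
\end{equation*}

\end{document}
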